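\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\E{\mathbb E}
\def\pr{\mathbb P}
\def\var{\operatorname{var}}
\def\tr{\operatorname{tr}}
\def\av{\operatorname{av}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\bb{\mathbf b}
\def\Bi{B_\infty}
\def\htau{\hat\tau}
\allowdisplaybreaks

\begin{document}

\title{\bf Design-based inference from restricted least squares\\ with many arms and many covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restricted least squares (\textsc{rls}) is meant for experiments in which the fully interacted regression has too many coefficients, yet its design-based theory fixes the numbers of arms and covariates. We give a nonasymptotic theory for a leave-two-out version of the \textsc{rls} estimator. The estimator is exactly unbiased under complete randomization, whether or not the restriction on the slopes is correct. We bound its Wasserstein distance to normality and the error of a conservative variance estimator. The bounds involve the size of the residuals and a condition number, but not the number of arms, covariates or restrictions, and they attain the optimal rate $N^{-1/2}$ in the sample size $N$. They thus cover least squares fits with proportionally many covariates, for which no design-based limit theorem seems to be available even with two arms. We show that the condition on the fitted residuals cannot be replaced by one on the population residuals. For populations with Gaussian covariates, we verify the conditions up to the dimension at which the fit ceases to exist, show that removing the bias costs no efficiency, and find the exact amount of misspecification below which the additive restriction improves precision.
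\end{abstract}

\section{Introduction}

\subsection{Restricted least squares and the number of covariates}

With $Q$ arms and $J$ covariates, the fully interacted regression of Lin (2013) has $Q+JQ$ coefficients. Zhao and Ding (2023) proposed to fit it subject to linear restrictions, and studied the result from the design-based perspective, in which only the assignment is random. Their main theorems give asymptotic normality and a conservative covariance estimator, even if the restriction on the slopes is wrong. These theorems hold $Q$ and $J$ fixed as the sample size $N$ grows. In that limit a restriction on the slopes can never help. Zhao and Ding therefore supported its benefit by simulation, and left a nonasymptotic theory open.

Work on growing $J$ has concentrated on two arms without restrictions. Up to logarithms and under leverage conditions, Lei and Ding (2021) justified Lin's estimator for $J=o(N^{1/2})$, beyond which its bias can matter, and a bias-corrected version for $J=o(N^{2/3})$. Chiang et al.\ (2023) reached $N^{3/4}$, and Song (2025a) reached every exponent below one by corrections of increasing degree. Chang et al.\ (2024) removed the bias exactly. The strongest result known to us, and the closest to ours, is the central limit theorem of Lu et al.\ (2025) for $J$ proportional to $N$. They identify the random inverse Gram matrix as the main obstacle, and avoid it by using the covariance matrix of all units instead; see also Abadie et al.\ (2025) and Zhao et al.\ (2026). The estimator then becomes essentially quadratic in the assignment. The price is a limiting variance that involves the raw outcomes and need not be small when the linear fit is perfect. Among nonasymptotic results, Shi and Ding (2022) allow many arms for unadjusted estimators, and Song (2025b) gives oracle concentration bounds for two arms. Proportional asymptotics for randomly sampled units appear in Wager et al.\ (2016) and Jiang et al.\ (2022).

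We keep the random Gram matrix. Our first contribution is a normal approximation for leave-two-out \textsc{rls} that holds for every $Q$, $J$, restriction and set of group sizes (Theorem \ref{thm:clt}). It has the form of the classical bound for a difference in means, with residuals in place of outcomes. The same theorem covers fits based on the covariance matrix of all units. For these it yields a multi-armed counterpart of the theorem of Lu et al.\ (2025), with a rate.

Our second contribution is a variance estimator with a matching error bound (Theorem \ref{thm:var}). Together, the two theorems justify Wald intervals. We translate their conditions into conditions on the population, and show where such a translation must stop (Propositions \ref{prop:pop} and \ref{prop:counter}).

Our third contribution is a proof that misspecified restrictions can help. For populations with Gaussian covariates we obtain the limiting average variances of the additive and fully interacted adjustments, together with matching minimax lower bounds (Theorem \ref{thm:gauss}).

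Removing bias by leaving units out is not new. Wager et al.\ (2016) and Wu and Gagnon-Bartsch (2018) leave out one unit, and Spiess (2025) and Abadie et al.\ (2025) use pairs under complete randomization. What we add is the distribution theory. Our proofs adapt Stein's method for divergences (Nourdin and Peccati 2012), the two-level deletion of Barbour et al.\ (1989), and the use of a Poincar\'e inequality inside Stein's method (Chatterjee 2009). All proofs are in the Supplementary Material.

\subsection{Notation and definitions}

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $M_1\le M_2$ if $M_2-M_1$ is positive semi-definite. The letter $C$ denotes a positive constant that may change from line to line and is absolute unless stated otherwise. Let
\[
d_W(X)=\sup\{|\E h(X)-\E h(G)|: h \text{ is 1-Lipschitz}\},\qquad G\sim\mathcal N(0,1).
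\]
The Kolmogorov distance between $X$ and $G$ is at most $2d_W(X)^{1/2}$.

\section{Regression adjustment in multi-armed experiments}

\subsection{Potential outcomes and assignment mechanism}

There are $N\ge 8$ units and $Q\ge2$ arms. Unit $i$ has fixed potential outcomes $Y_i(1),\dots,Y_i(Q)$ and fixed covariates $x_i\in\mathbb R^J$, with population means $\bar Y(q)$ and $\bar x$. The assignment $Z=(Z_1,\dots,Z_N)$ is uniform over those that place $N_q\ge1$ units in arm $q$, and we observe $Y_i=Y_i(Z_i)$. Let $e_q=N_q/N$ and $e_{\min}=\min_qe_q$, and let $\hat Y(q)$ and $\hat x(q)$ be the means in arm $q$. For $c\in\mathbb R^Q$, the target is $\tau=\sum_qc_q\bar Y(q)$. Put
\[
b_q=c_q/N_q,\qquad b=\max_q|b_q|.
\]

\subsection{Restricted least squares with units left out}

Consider the working model $\mu_q+x_i^\T\gamma_q$ under any linear restriction on $(\mu_q,\gamma_q)_{q=1}^Q$. Parametrize the admissible coefficients affinely by $\theta\in\mathbb R^d$, and linearly if the restriction is homogeneous. Then
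\[
Y_i(q)-\mu_q(\theta)-x_i^\T\gamma_q(\theta)=y_i(q)-w_i(q)^\T\theta,
\]
where $w_i(q)\in\mathbb R^d$ and $Y_i(q)-y_i(q)$ are known. The fully interacted regression has $d=Q+JQ$. The additive regression, which imposes $\gamma_1=\dots=\gamma_Q$, has $d=Q+J$. Let $w_i=w_i(Z_i)$, $y_i=y_i(Z_i)$,
\[
\hat\Gamma=\sum_iw_iw_i^\T,\qquad \Gamma=\E\hat\Gamma=\sum_i\sum_qe_qw_i(q)w_i(q)^\T,
\]
and assume that $\Gamma$ is nonsingular. Fix $\lambda\in[0,1]$. For a set $I$ of units, define
\begin{equation}\label{eq:fit}
A_I=(1-\lambda)\sum_{k\notin I}w_kw_k^\T+\lambda\Gamma,\qquad \theta_I=A_I^{-1}\sum_{k\notin I}w_ky_k .
\end{equation}
The case of main interest is $\lambda=0$, where $\theta_I$ is the \textsc{rls} fit without the units in $I$. A small positive $\lambda$ guards against singular designs, and $\lambda=1$ uses the Gram matrix of all units.

Let $u_{ij}(\theta)=(x_i-x_j)^\T\{b_{Z_i}\gamma_{Z_i}(\theta)-b_{Z_j}\gamma_{Z_j}(\theta)\}$. The usual adjusted estimator can be written as
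\[
\htau(\theta)=\sum_qc_q\big[\hat Y(q)-\{\hat x(q)-\bar x\}^\T\gamma_q(\theta)\big]=\sum_qc_q\hat Y(q)-\frac1N\sum_{i<j}u_{ij}(\theta).
\]
If $\lambda=0$ and only the slopes are restricted, then $\htau_{\rm r}=\htau(\theta_\emptyset)$ is the estimator of Zhao and Ding (2023, Proposition S2). We evaluate each summand at the fit that omits its two units.

\begin{definition}[leave-two-out \textsc{rls}]\label{def:lto}
$\htau=\sum_qc_q\hat Y(q)-N^{-1}\sum_{i<j}u_{ij}(\theta_{\{i,j\}})$, and $\sigma^2=\var(\htau)$.
\end{definition}

Each $\theta_{\{i,j\}}$ is a rank-two update of $\theta_\emptyset$, so one regression suffices. At $\lambda=0$, the error $\htau-\tau$ does not change if we add $w_i(q)^\T\theta$ to every $Y_i(q)$. This invariance fails at $\lambda=1$.

\begin{remark}
Zhao and Ding (2023) also use a restriction $\rho\bar Y=r$ on the vector of means to reduce variance. Let $\Pi=\operatorname{diag}(e_q)$ and $\Lambda=\Pi^{-1}\rho^\T(\rho\Pi^{-1}\rho^\T)^{-1}$. The counterpart of their estimator applies Definition \ref{def:lto} to $(I-\Lambda\rho)^\T c$ and adds $c^\T\Lambda r$. Since $c$ is arbitrary, Theorems \ref{thm:clt} and \ref{thm:var} cover it. Its bias is exactly $-c^\T\Lambda(\rho\bar Y-r)$, which vanishes if $\rho\bar Y=r$ is true.
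\end{remark}

\section{Design-based theory of leave-two-out restricted least squares}

\subsection{Unbiasedness and normal approximation}

Two features of the fit enter our bounds. The first is a condition number. Let $K$ be the smallest number in $[1,\infty]$ such that
\begin{equation}\label{eq:K}
\Gamma+\hat\Gamma+w_i(q)w_i(q)^\T\le KA_I\qquad\text{for all $i$, $q$ and all $I$ with $|I|\le6$.}
\end{equation}
It does not depend on the outcomes. Each of the three matrices on the left is at most $\Gamma/e_{\min}$, so
\begin{equation}\label{eq:Kl}
K\le 3/(\lambda e_{\min})
\end{equation}
for arbitrary covariates. The second is the size of the residuals. Let
\[
z_i(q)=|y_i(q)-w_i(q)^\T\theta_\emptyset|+\lambda|y_i(q)|,\quad
\Bi=\max_{i,q}z_i(q),\quad B_2^2=\sum_i\Big\{z_i(Z_i)^2+\sum_qe_qz_i(q)^2\Big\}.
\]
For a sufficiently large absolute constant $p$, fixed throughout, put
\[
L_0^2=\E(K^pB_2^2),\qquad L_1^2=\E(K^p\Bi^2B_2^2).
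\]

\begin{theorem}\label{thm:clt}
Assume complete randomization and that $K$ is finite for every assignment. Then $\E\htau=\tau$ and $\sigma\le CbL_0$. If $\sigma>0$, then
\[
d_W\Big(\frac{\htau-\tau}{\sigma}\Big)\le C\,\frac{b^3L_0L_1}{\sigma^3}.
\]
\end{theorem}

Suppose that $K$ is bounded and that the variance does not degenerate, in the sense that $\sigma\asymp bL_0$. The bound is then of order $L_1/L_0^2$, roughly the largest residual divided by the root sum of squared residuals. This is the ratio in the classical finite population central limit theorem (Li and Ding 2017). If moreover $\Bi$ is bounded and $L_0^2\asymp N$, the rate is $N^{-1/2}$. It cannot be improved: with $d=0$, two equal arms and binary outcomes, the standardized difference in means lies on a lattice with span of that order. None of $Q$, $J$ and $d$ appears in the bound.

\begin{example}
In a $2^m$ factorial experiment with equal group sizes, a standard factorial effect has $|c_q|=2/Q$, so $b=2/N$ for every $m$. Theorem \ref{thm:clt} applies to factor-unsaturated regressions even if the group sizes are bounded or $JQ$ far exceeds $N$.
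\end{example}

\subsection{Robust variance estimation}

For all $i$ and $j$, and for $i\ne k$, define
\[
a_{ij}=b_{Z_j}\{y_i(Z_j)-w_i(Z_j)^\T\theta_{\{i,j\}}\},\qquad
\Delta_{ik}=\frac1N\sum_{j\notin\{i,k\}}\{u_{ij}(\theta_{\{i,j,k\}})-u_{ij}(\theta_{\{i,j\}})\}.
\]
The weighted leave-one-out residual $a_{ii}$ is observed. So is $\Delta_{ik}$, which measures the influence of unit $k$ on the adjustment for unit $i$. We propose
\[
\hat V=\sum_ia_{ii}^2+\sum_{i\ne k}\Delta_{ik}\Delta_{ki}.
\]
The first sum is of the HC3 type. The second accounts for the dependence between the fits; related terms occur in the variance formulas of Wu and Gagnon-Bartsch (2018), Lu et al.\ (2025) and Abadie et al.\ (2025). Let $\bar a_{i\cdot}$, $\bar a_{\cdot j}$ and $\bar a$ be the row, column and overall means of $(a_{ij})$, and let
\[
\Xi=\E\Big\{\sum_i(\bar a_{i\cdot}-\bar a)^2+\sum_j\bar a_{\cdot j}^2\Big\}\ge0 .
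\]

\begin{theorem}\label{thm:var}
Under the assumptions of Theorem \ref{thm:clt}, $\E|\hat V-\sigma^2-\Xi|\le Cb^2L_1$.
\end{theorem}

The first sum in $\Xi$ is the Neyman term for the variation of the residual treatment effects. The second reflects nonzero mean residuals. Both have counterparts in Theorem 4 of Zhao and Ding (2023). Since $\sigma\le CbL_0$, the two theorems give the following.

\begin{corollary}\label{cor:wald}
Along any sequence of experiments with $b^3L_0L_1/\sigma^3\to0$, the ratio $(\htau-\tau)/\sigma$ is asymptotically standard normal, and Wald intervals based on $\htau$ and $\max(\hat V,0)$ have at least their nominal coverage asymptotically.
\end{corollary}

\subsection{Conditions on the population}

Let $\theta_*=\Gamma^{-1}\sum_i\sum_qe_qw_i(q)y_i(q)$ be the population \textsc{rls} coefficient, and let $\htau_*=\htau(\theta_*)$ be the oracle estimator. Define
\[
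\kappa=\max_{i,q}w_i(q)^\T\Gamma^{-1}w_i(q),\qquad
\epsilon_i=\max_q\{|y_i(q)-w_i(q)^\T\theta_*|+\lambda|y_i(q)|\},
\]
$s_\infty=\max_i\epsilon_i$ and $s_2^2=\sum_i\epsilon_i^2$. The maximal leverage $\kappa$ is at least $d/N$, and is of that order when the leverages are comparable.

\begin{proposition}\label{prop:pop}
Assume complete randomization and $d\ge1$.
\begin{enumerate}[(i)]
\item There is an absolute constant $p'$ such that, if $\E K^{p'}\le K_0$, then with $C$ depending only on $K_0$,
\[
L_0\le Cs_2,\qquad L_1\le Cs_2(s_\infty+\kappa s_2),\qquad \E(\htau-\htau_*)^2\le C\kappa b^2s_2^2 .
\]
\item If $\lambda=1$, then $L_0\le Cs_2$ and $L_1\le Cs_2^{3/2}s_\infty^{1/2}$, with $C$ depending only on $e_{\min}$.
\item If $\lambda=0$, then $\E(K^{-1}|\htau_{\rm r}-\htau_*|)\le C(\kappa d)^{1/2}bs_2$, where the integrand is zero if $K=\infty$.
\item If $\kappa\le1/24$, then $\pr(K>11)\le2d\exp\{-1/(C\kappa)\}$ for every $\lambda$.
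\end{enumerate}
\end{proposition}

Suppose that $\sigma\asymp bs_2$ and $s_\infty/s_2\to0$. By (i), $\htau$ gives valid inference and has the oracle variance as soon as $\kappa\to0$, with normal approximation error $O(s_\infty/s_2+\kappa)$. By \eqref{eq:Kl} and (iv), the moment condition holds if $\lambda e_{\min}$ is bounded away from zero, or if $\kappa\log N\to0$ and $\lambda$ is any fixed negative power of $N$. By (ii), inference at $\lambda=1$ needs no further condition on the covariates when $e_{\min}$ is bounded away from zero. This parallels the two-arm theorem of Lu et al.\ (2025) for a closely related estimator. By (iii) and (iv), which follow the approach of Lei and Ding (2021), the uncorrected $\htau_{\rm r}$ is also equivalent to $\htau_*$ if $\kappa d\to0$. Theorem \ref{thm:clt} with $d=0$ applies to $\htau_*$, so we recover the limit theorems of Zhao and Ding (2023), where $d$ is fixed and $\kappa=O(N^{-1/2})$.

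One might hope that (ii) extends to $\lambda=0$, so that bounded $K$ and well-behaved population residuals always suffice. This is false.

\begin{proposition}\label{prop:counter}
There is a sequence of experiments with two equal arms, $\lambda=0$ and $d/N\to1/8$, in which $K$ and $s_\infty$ are bounded, $s_2^2\asymp N$ and $\sigma\asymp bs_2$, but $d_W\{(\htau-\tau)/\sigma\}$ stays bounded away from zero.
\end{proposition}

In the construction, the biases of many coefficients add up at one unit, whose fitted residual is of order $N^{1/2}$ although its population residual is zero. This is why Theorem \ref{thm:clt} is stated for the fitted residuals.

\section{Trade-off between the additive and fully interacted regressions}

Populations like that of Proposition \ref{prop:counter} are not typical. We now draw the population once and then hold it fixed, so that $\tau$, $\sigma^2$, $L_0$ and $L_1$ remain design-based quantities. Write $\E_{\rm pop}$ for the average over populations.

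\begin{condition}\label{cond:g}
The number of arms, a nonzero contrast $c$ and a constant $\sigma_0>0$ are fixed. Each $e_q$ has a positive limit, also denoted by $e_q$, and $J/N\to\phi\in(0,1)$. The outcomes are $Y_i(q)=f_q(x_i)+\sigma_0\eta_i$, with all $x_i\sim\mathcal N(0,I_J)$ and $\eta_i\sim\mathcal N(0,1)$ independent. Every moment of $f_q(x_i)$ is bounded in $N$.
\end{condition}

When $f_q(x)=\xi_{0q}+x^\T\xi_q$, let $\tilde\xi_q=\xi_q-\sum_{q'}e_{q'}\xi_{q'}$ and $H=\sum_qe_q|\tilde\xi_q|^2$. Thus $H$ measures the misspecification of the additive restriction. Define
\[
v_{\textsc l}=\sigma_0^2\sum_qc_q^2\,\frac{1-\phi}{e_q-\phi},\qquad
v_{\textsc f}=\frac{\sigma_0^2+\phi H}{1-\phi}\sum_q\frac{c_q^2}{e_q}+\sum_q\frac{c_q^2|\tilde\xi_q|^2}{e_q}-\Big|\sum_qc_q\tilde\xi_q\Big|^2 .
\]

\begin{theorem}\label{thm:gauss}
Assume complete randomization, Condition \ref{cond:g} and $\lambda=0$. Use either the additive regression, or the fully interacted regression with $\phi<\min_qe_q$.
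\begin{enumerate}[(i)]
\item For every $\varepsilon>0$, $b^3L_0L_1/\sigma^3=O_{\textsc p}(N^{-1/2+\varepsilon})$ over the draw of the population.
\item If the $f_q$ are linear, then $N\E_{\rm pop}\sigma^2$ equals $v_{\textsc l}+o(1)$ for the fully interacted regression and $v_{\textsc f}+o(1)$ for the additive regression.
\item For any estimator $\tilde\tau$, the supremum of $N\E_{\rm pop}\E(\tilde\tau-\tau)^2$ over linear $f_q$ is at least $v_{\textsc l}+o(1)$ if $\phi<\min_qe_q$. Its supremum over linear $f_q$ with equal slopes is at least $v_{\textsc f}+o(1)$, evaluated at $H=0$.
\end{enumerate}
\end{theorem}

Part (i) allows nonlinear $f_q$. It covers the whole range of $\phi$ apart from the endpoint, since the two fits do not exist for $\phi>1$ and $\phi>\min_qe_q$, respectively. By (ii), (iii) and the invariance noted after Definition \ref{def:lto}, $\htau$ is asymptotically minimax when the working model is correct, even though it is unbiased for every population. With two equal arms and $c=(-1,1)^\T$,
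\[
v_{\textsc f}=\frac{4(\sigma_0^2+\phi H)}{1-\phi},\qquad v_{\textsc l}=\frac{4\sigma_0^2(1-\phi)}{1-2\phi},\qquad\text{so}\quad
v_{\textsc f}<v_{\textsc l}\iff \frac{H}{\sigma_0^2}<\frac{\phi}{1-2\phi}.
\]
The gain from a correct restriction is of order $\phi^2$ here, while the loss from misspecification is of order $\phi H$. This agrees with the fixed-$J$ superpopulation expansion of Kelley and Wager (2026), which stops at order $J/N$ and favors the interacted regression in the Gaussian case.

\section{Discussion}

After leaving out pairs, design-based inference from \textsc{rls} needs no bound on the number of arms or covariates as such. It needs a well-conditioned fit, a nondegenerate variance and no dominant fitted residual.

Several questions remain. We have not optimized $C$ or $p$, and the optimal rate is proved only in Wasserstein distance. The bounds use $\max_q|b_q|$, which suits factorial effects but is wasteful for a contrast between a few of very many arms. The exact comparison of restrictions is limited to averages over Gaussian populations.

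\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Abadie, A., Ghadiri, M., Jadbabaie, A. and JafariNodeh, M. (2025). Unbiased regression-adjusted estimation of average treatment effects in randomized controlled trials. arXiv:2511.03236.
\item Barbour, A. D., Karo\'nski, M. and Ruci\'nski, A. (1989). A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory B} 47, 125--145.
\item Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Math. Res. Lett.} 8, 233--248.
\item Chang, H., Middleton, J. A. and Aronow, P. M. (2024). Exact bias correction for linear adjustment of randomized controlled trials. \emph{Econometrica} 92, 1503--1519.
\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.
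\item Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item Chiang, H. D., Matsushita, Y. and Otsu, T. (2023). Regression adjustment in completely randomized experiments with many covariates. arXiv:2302.00469.
\item Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 159--179.
\item Halko, N., Martinsson, P.-G. and Tropp, J. A. (2011). Finding structure with randomness. \emph{SIAM Rev.} 53, 217--288.
\item Jiang, K., Mukherjee, R., Sen, S. and Sur, P. (2022). A new central limit theorem for the augmented IPW estimator. arXiv:2205.10198.
\item Kelley, A. and Wager, S. (2026). Higher-order asymptotics of regression-adjusted estimators in randomized trials. arXiv:2610.32023.
\item Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika} 108, 815--828.
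\item Li, X. and Ding, P. (2017). General forms of finite population central limit theorems with applications to causal inference. \emph{J. Amer. Statist. Assoc.} 112, 1759--1769.
\item Lin, W. (2013). Agnostic notes on regression adjustments to experimental data. \emph{Ann. Appl. Stat.} 7, 295--318.
\item Lu, X., Yang, F. and Wang, Y. (2025). Debiased regression adjustment in completely randomized experiments with moderately high-dimensional covariates. \emph{Ann. Statist.}; arXiv:2309.02073.
\item Mackey, L., Jordan, M. I., Chen, R. Y., Farrell, B. and Tropp, J. A. (2014). Matrix concentration inequalities via the method of exchangeable pairs. \emph{Ann. Probab.} 42, 906--945.
\item Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\item Shi, L. and Ding, P. (2022). Berry--Esseen bounds for design-based causal inference with possibly diverging treatment levels and varying group sizes. arXiv:2209.12345.
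\item Song, D. (2025a). Neumann-series corrections for regression adjustment in randomized experiments. arXiv:2511.08539.
\item Song, D. (2025b). Design-based finite-sample analysis for regression adjustment. arXiv:2511.15161.
\item Spiess, J. (2025). Optimal estimation when researcher and social preferences are misaligned. \emph{Econometrica} 93.
\item Wager, S., Du, W., Taylor, J. and Tibshirani, R. J. (2016). High-dimensional regression adjustments in randomized experiments. \emph{Proc. Natl. Acad. Sci.} 113, 12673--12678.
\item Wu, E. and Gagnon-Bartsch, J. A. (2018). The LOOP estimator. \emph{Eval. Rev.} 42, 458--488.
\item Zhao, A. and Ding, P. (2023). Covariate adjustment in multi-armed, possibly factorial experiments. \emph{J. R. Stat. Soc. B} 85, 1--23; arXiv:2112.10557.
\item Zhao, S., Wang, X., Ren, Y., Zhao, H., Lu, H. and Liu, L. (2026). Adjusting for many covariates in randomized clinical trials with GLMs. arXiv:2609.13736.
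\end{list}}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\bf\Large Supplementary Material\end{center}

Section \ref{s:lem} sets up the notation and proves three lemmas. Section \ref{s:main} proves Theorems \ref{thm:clt} and \ref{thm:var}. Section \ref{s:pop} proves Propositions \ref{prop:pop} and \ref{prop:counter}. Section \ref{s:gauss} proves Theorem \ref{thm:gauss}.

\section{Notation and lemmas}\label{s:lem}

\subsection{Sums over pairs}

The letters $\al,\be,\de$ denote unordered pairs of distinct units, and juxtaposition in a set index denotes union. We write $\int\cdot\,d\al$ for $N^{-1}\sum_\al$. The pairs that meet a given pair have total mass less than $2$. The notation $X\lesssim X'$ means that $|X|\le CK^CX'$ for every assignment. In Sections \ref{s:lem} and \ref{s:main}, $X=O(X')$ means the same. We take $p$ large enough to absorb the finitely many powers of $K$ that arise there.

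For a function $\Phi$ of $Z$, let $\Phi\circ\al$ be its value after the two units in $\al$ exchange treatments. Call $\Phi$ \emph{$\al$-even} if $\Phi\circ\al=\Phi$ and \emph{$\al$-odd} if $\Phi\circ\al=-\Phi$. The exchange preserves the law of $Z$, so an $\al$-odd function has mean zero. The random transposition walk has spectral gap $2/N$ (Diaconis and Shahshahani 1981). Hence, for any $\de$-even functions $\Phi^\de$,
\begin{equation}\label{eq:poin}
\var(\Phi)\le\frac12\int\E(\Phi-\Phi\circ\de)^2d\de\le2\int\E(\Phi-\Phi^\de)^2d\de .
\end{equation}

\begin{lemma}\label{lem:iso}
Suppose that $X_\al$ and $X_\al^\be$ are $\al$-odd and $X_\al^\be$ is $\be$-even, for all $\al,\be$. Then
\[
\E\Big(\int X_\al\, d\al\Big)^2=\E\iint(X_\al-X_\al^\be)(X_\be-X_\be^\al)\le\E\iint(X_\al-X_\al^\be)^2 .
\]
\end{lemma}

\begin{proof}
The products $X_\al^\be X_\be$ and $X_\al^\be X_\be^\al$ are $\be$-odd, and $X_\al X_\be^\al$ is $\al$-odd. This gives the equality, and the Cauchy--Schwarz inequality gives the bound.
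\end{proof}

For $\al=\{i,j\}$ with $i<j$, list the four unit--arm combinations $(i,Z_i)$, $(j,Z_j)$, $(i,Z_j)$, $(j,Z_i)$. Let $W_\al$ be the $4\times d$ matrix of their regressors, $y_\al$ the vector of their $y$-values, and $z_\al$ the norm of the vector of their $z$-values. Then $z_\al\le2\Bi$ and $\int z_\al^2\le B_2^2$. Let $\Omega=\operatorname{diag}(1,1,0,0)$ and $\bb_\al=(b_{Z_i},b_{Z_j},-b_{Z_j},-b_{Z_i})^\T$. Define
\[
U_\al^I=\bb_\al^\T(y_\al-W_\al\theta_{\al\cup I})\ \text{ if }\al\cap I=\emptyset,\qquad U_\al^I=0\ \text{ otherwise},
\]
and $U_\al=U_\al^\emptyset$. Then $U_\al^I$ is $\al$-odd and depends only on $(Z_k)_{k\notin I}$. Put
\[
D_\be U_\al=U_\al-U_\al^\be,\qquad D_\de D_\be U_\al=U_\al-U_\al^\be-U_\al^\de+U_\al^{\be\de}.
\]
The intercepts cancel in $U_\al$, which equals
\[
b_{Z_i}\{Y_i(Z_i)-Y_j(Z_i)\}-b_{Z_j}\{Y_i(Z_j)-Y_j(Z_j)\}-u_{ij}(\theta_\al).
\]
Since $\tau=N^{-1}\sum_{i,j}b_{Z_j}Y_i(Z_j)$, summing over pairs gives
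\begin{equation}\label{eq:T}
T:=\htau-\tau=\int U_\al\,d\al .
\end{equation}
In the same way, $\htau(\theta)-\tau=\int\bb_\al^\T(y_\al-W_\al\theta)\,d\al$.

\subsection{Numeric properties of deletion}

Fix an assignment and choose coordinates in $\mathbb R^d$ such that $A_\emptyset=I_d$. Since $A_\emptyset\le\Gamma+\hat\Gamma$, \eqref{eq:K} gives $\|A_I^{-1}\|\le K$ for $|I|\le6$. It also gives $\|W_\al\|_F^2\le4K$ and $\int W_\al^\T W_\al\le\Gamma+\hat\Gamma\le KI_d$. Let
\[
M_{\al\be}=W_\al W_\be^\T,\qquad m_{\al\be}=\|M_{\al\be}\|_F+1(\al\cap\be\ne\emptyset).
\]
For real $f_\be$ and vectors $g_\be\in\mathbb R^4$, it follows that
\begin{equation}\label{eq:frame}
m_{\al\be}\lesssim1,\quad \int m_{\al\be}^2d\be\lesssim1,\quad
\int\Big(\int m_{\al\be}^2f_\be\, d\be\Big)^2d\al\lesssim\int f^2,\quad
\Big|\int W_\be^\T g_\be\Big|^2\lesssim\int|g|^2 .
\end{equation}
The third bound follows from the second by the Cauchy--Schwarz inequality. Let
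\[
n_{\al\be\de}=m_{\al\be}m_{\al\de}+m_{\al\be}m_{\be\de}+m_{\al\de}m_{\be\de}.
\]
By \eqref{eq:frame}, the integral of $n_{\al\be\de}^2$ over any two of its indices is $O(1)$.

Lemmas \ref{lem:diff} and \ref{lem:conc} hold for any vectors $\bb_\al$ that depend only on the treatments in $\al$ and satisfy $|\bb_\al|\le2b$. Part (ii) below is what makes the theory free of dimension. It uses cancellation and does not follow from part (i).

\begin{lemma}\label{lem:diff}
(i) $U_\al\lesssim bz_\al$, $\ D_\be U_\al\lesssim bm_{\al\be}(z_\al+z_\be)$, and $D_\de D_\be U_\al\lesssim bn_{\al\be\de}(z_\al+z_\be+z_\de)$. In particular, $\int U_\al^2$, $\iint(D_\be U_\al)^2$ and $\iiint(D_\de D_\be U_\al)^2$ are $O(b^2B_2^2)$.

(ii) For every real array $f$,
\[
\int\Big(\int f_\de D_\de U_\al\, d\de\Big)^2d\al+\iint\Big(\int f_\de D_\de D_\be U_\al\, d\de\Big)^2d\al\, d\be\lesssim b^2\Bi^2\int f^2 .
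\]
\end{lemma}

\begin{proof}
Let $t=1-\lambda$, $\rho_k^I=y_k-tw_k^\T\theta_I$ and $\rho_\al^I=y_\al-tW_\al\theta_I$, so that $|\rho_\al^\emptyset|\le z_\al$. For disjoint $I$ and $I'$, \eqref{eq:fit} gives
\begin{align}
\theta_I-\theta_{II'}&=A_I^{-1}\sum_{k\in I'}w_k\rho_k^{II'}=A_{II'}^{-1}\sum_{k\in I'}w_k\rho_k^I,\label{eq:del}\\
A_{II'}^{-1}-A_I^{-1}&=tA_I^{-1}\Big(\sum_{k\in I'}w_kw_k^\T\Big)A_{II'}^{-1}=tA_{II'}^{-1}\Big(\sum_{k\in I'}w_kw_k^\T\Big)A_I^{-1}.\label{eq:res}
\end{align}
Take $I=\emptyset$ in these identities. Then \eqref{eq:del} gives $\rho_\al^{I'}\lesssim z_\al+z_\be+z_\de$ whenever $I'\subset\al\be\de$, where the three pairs need not be distinct. Also, \eqref{eq:res} gives
\[
W_\al A_\al^{-1}=F_\al W_\al,\qquad W_\be A_{\al\be}^{-1}=F'_{\al\be}W_\al+F''_{\al\be}W_\be,
\]
with $4\times4$ matrices $F_\al$, $F'_{\al\be}$, $F''_{\al\be}$ of norm $O(1)$.

\medskip\noindent\textbf{First differences.}
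The bound on $U_\al$ follows from $\theta_\emptyset-\theta_\al=W_\al^\T\Omega\rho_\al^\al$. If $I$ is disjoint from $\al$, then
\begin{equation}\label{eq:first}
U_\al-U_\al^I=-\bb_\al^\T F_\al W_\al\sum_{k\in I}w_k\rho_k^{\al I}.
\end{equation}
With $I=\be$, this proves the bound on $D_\be U_\al$ for disjoint pairs. For such pairs, $\rho_\be^{\al\be}-\rho_\be^\be=tF_\be M_{\be\al}\Omega\rho_\al^{\al\be}$, so
\begin{equation}\label{eq:first2}
D_\be U_\al=-\bb_\al^\T F_\al W_\al W_\be^\T\Omega\rho_\be^\be+O(b\Bi m_{\al\be}^2).
\end{equation}
If $\al$ meets $\be$, then $D_\be U_\al=U_\al$ and $m_{\al\be}\ge1$, so the bound and \eqref{eq:first2} still hold. Let $g=\int f_\de W_\de^\T\Omega\rho_\de^\de\,d\de$. By \eqref{eq:frame}, $\int|W_\al g|^2d\al\lesssim|g|^2\lesssim\Bi^2\int f^2$. This handles the main term of \eqref{eq:first2}, and the third bound in \eqref{eq:frame} handles the remainder. The first half of (ii) follows.

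\medskip\noindent\textbf{Second differences for disjoint pairs.}
Let $\al,\be,\de$ be disjoint. Put $P=W_\al A_\al^{-1}W_\be^\T=O(m_{\al\be})$ and $P^\de=W_\al A_{\al\de}^{-1}W_\be^\T=O(m_{\al\be}+m_{\be\de})$. By \eqref{eq:del},
\[
D_\de D_\be U_\al=\bb_\al^\T\big(P^\de\Omega\rho_\be^{\al\be\de}-P\Omega\rho_\be^{\al\be}\big).
\]
Applying \eqref{eq:res} twice for the first line below, and \eqref{eq:del} for the other two, we get
\begin{align*}
P^\de-P&=tF_\al M_{\al\de}\Omega F_\de\big(M_{\de\be}+tM_{\de\al}\Omega P^\de\big),\\
\rho_\be^{\al\be\de}-\rho_\be^{\al\be}&=t(F'_{\al\be}M_{\al\de}+F''_{\al\be}M_{\be\de})\Omega\rho_\de^{\al\be\de},\\
\rho_\de^{\al\be\de}-\rho_\de^\de&=O\{\Bi(m_{\al\de}+m_{\be\de})\}.
\end{align*}
The first two lines prove the bound in (i). All three together give
\begin{align}
D_\de D_\be U_\al={}&t\,\bb_\al^\T F_\al W_\al\big(W_\de^\T\Omega F_\de W_\de\big)W_\be^\T\Omega\rho_\be^{\al\be}\nonumber\\
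&+t\,\bb_\al^\T P\Omega\big(F'_{\al\be}W_\al+F''_{\al\be}W_\be\big)\big(W_\de^\T\Omega\rho_\de^\de\big)+O(b\Bi\omega),\label{eq:second}
\end{align}
where $\omega=m_{\al\be}(m_{\al\de}^2+m_{\be\de}^2)+m_{\al\de}m_{\be\de}(m_{\al\de}+m_{\be\de})$.

\medskip\noindent\textbf{Overlapping pairs.}
If $\al$ meets $\be$, then $D_\de D_\be U_\al=D_\de U_\al$. This gives (i), and the contribution of these $(\al,\be)$ to (ii) is bounded by twice the first half of (ii). Now let $\al$ and $\be$ be disjoint. If $\de$ meets $\al$, then $D_\de D_\be U_\al=D_\be U_\al$ and $m_{\al\de}\ge1$. If $\de$ meets $\be$ only, then $m_{\be\de}\ge1$, and \eqref{eq:first} with $I=\be$, $\de$ and $\be\de$ gives $D_\de D_\be U_\al\lesssim b(m_{\al\be}+m_{\al\de})(z_\al+z_\be+z_\de)$. In both cases (i) holds, and the left side and both main terms of \eqref{eq:second} are $O(b\Bi\omega)$. Thus \eqref{eq:second} holds for every $\de$.

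\medskip\noindent\textbf{Integration over $\de$.}
Integrate \eqref{eq:second} against $f_\de$. The first term becomes $O(b\Bi\|W_\al GW_\be^\T\|_F)$ with $G=\int f_\de W_\de^\T\Omega F_\de W_\de\,d\de$, and
\[
\iint\|W_\al GW_\be^\T\|_F^2\lesssim\|G\|_F^2\lesssim\iint|f_\de||f_{\de'}|m_{\de\de'}^2\lesssim\int f^2 .
\]
The second becomes $O\{bm_{\al\be}(|W_\al g|+|W_\be g|)\}$, whose square integrates to $O(b^2\Bi^2\int f^2)$. For the remainder, \eqref{eq:frame} and the Cauchy--Schwarz inequality give
\[
\iint m_{\al\be}^2\Big(\int|f_\de|m_{\al\de}^2d\de\Big)^2\lesssim\int f^2,\qquad
\iint\Big(\int|f_\de|m_{\al\de}^2m_{\be\de}\,d\de\Big)^2\lesssim\iiint f_\de^2m_{\al\de}^2m_{\be\de}^2\lesssim\int f^2 .
\]
The other two terms of $\omega$ are symmetric to these.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $\chi_{\al\be}\in[0,1]$ be nonrandom and symmetric. Then $\iint\chi_{\al\be}D_\be U_\al D_\al U_\be$ and $\int U_\al^2$ have variances at most $Cb^4L_1^2$.
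\end{lemma}

\begin{proof}
Call the first statistic $\Phi$. Define $\Phi^\de$ by replacing each $D_\be U_\al$ with $U_\al^\de-U_\al^{\be\de}$. It is $\de$-even, and
\[
\Phi-\Phi^\de=2\iint\chi_{\al\be}\,D_\al U_\be\; D_\de D_\be U_\al-\iint\chi_{\al\be}\,D_\de D_\al U_\be\; D_\de D_\be U_\al .
\]
By duality and Lemma \ref{lem:diff}(ii), the square of the first term integrates over $\de$ to $O\{b^2\Bi^2\iint(D_\al U_\be)^2\}=O(b^4\Bi^2B_2^2)$. The second term is at most $h_\de=\iint(D_\de D_\be U_\al)^2$ in absolute value. By Lemma \ref{lem:diff}(i), $h_\de\lesssim b^2\Bi^2$ and $\int h_\de\lesssim b^2B_2^2$. Now apply \eqref{eq:poin}. For $\int U_\al^2$, the difference is $2\int U_\al D_\de U_\al-\int(D_\de U_\al)^2$, and the same argument applies with first differences.
\end{proof}

\section{Proofs of the main results}\label{s:main}

\subsection{Normal approximation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
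Unbiasedness follows from \eqref{eq:T} because $U_\al$ is $\al$-odd. Let $T^\al=\int U_\be^\al\, d\be$, which is $\al$-even, and $D_\al T=T-T^\al$. Define
\[
H_\al=\int D_\be U_\al D_\al U_\be\,d\be,\qquad V=\int H_\al\,d\al,\qquad U'_\be=\int U_\al^\be D_\al U_\be\,d\al .
\]
Lemma \ref{lem:iso} gives $\sigma^2=\E V$, so $\sigma\le CbL_0$. Lemma \ref{lem:conc} gives $\E|V-\sigma^2|\le Cb^2L_1$. The variable $U'_\be$ is $\be$-odd, and
\begin{equation}\label{eq:split}
U_\al D_\al T=H_\al+\int U_\al^\be D_\al U_\be\,d\be,\qquad \int U_\al D_\al T\,d\al=V+\int U'_\be\, d\be .
\end{equation}

\medskip\noindent\textbf{Three moment bounds.} We claim that
\begin{equation}\label{eq:three}
\E\int(D_\al T)^2\le Cb^2L_0^2,\qquad \E\int(U'_\be)^2\le Cb^4L_1^2,\qquad \E\int(U_\al D_\al T)^2\le Cb^4L_1^2 .
\end{equation}
For the first, fix $\al$ and apply Lemma \ref{lem:iso} to $X_\be=D_\al U_\be$ and $X_\be^\de=U_\be^\de-U_\be^{\al\de}$. This bounds the left side by $\E\iiint(D_\de D_\al U_\be)^2$.

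Next, $H_\al\lesssim b^2\Bi(z_\al+\int m_{\al\be}^2z_\be\, d\be)$, so $\int H_\al^2\lesssim b^4\Bi^2B_2^2$. Since $U'_\be=\int U_\al D_\al U_\be\, d\al-H_\be$, Lemma \ref{lem:diff}(ii) with $f=U$ gives the second bound.

For the third, use \eqref{eq:split}, fix $\al$, and apply Lemma \ref{lem:iso} to $X_\be=U_\al^\be D_\al U_\be$ and $X_\be^\de=U_\al^{\be\de}(U_\be^\de-U_\be^{\al\de})$. By Lemma \ref{lem:diff}(i), $U_\al^{\be\de}\lesssim b\Bi$ and $U_\al^\be-U_\al^{\be\de}=D_\de U_\al-D_\de D_\be U_\al\lesssim b\Bi(m_{\al\de}+m_{\be\de})$. Hence
\[
X_\be-X_\be^\de=(U_\al^\be-U_\al^{\be\de})D_\al U_\be+U_\al^{\be\de}D_\de D_\al U_\be\lesssim b^2\Bi n_{\al\be\de}(z_\al+z_\be+z_\de).
\]
Its square integrates over $\al,\be,\de$ to $O(b^4\Bi^2B_2^2)$, which proves \eqref{eq:three}.

\medskip\noindent\textbf{Stein's method.}
Let $g$ have a Lipschitz derivative. Since $U_\al g(T^\al)$ is $\al$-odd, $\E\{Tg(T)\}=\E\int U_\al\{g(T)-g(T^\al)\}$. Taylor's formula and \eqref{eq:split} give
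\[
\Big|\E\{Tg(T)\}-\E\Big\{\Big(V+\int U'_\be\Big)g'(T)\Big\}\Big|\le\frac{\|g''\|_\infty}2\,\E\int|U_\al|(D_\al T)^2 .
\]
Since $U'_\be g'(T^\be)$ is $\be$-odd,
\[
\Big|\E\int U'_\be\, g'(T)\Big|=\Big|\E\int U'_\be\{g'(T)-g'(T^\be)\}\Big|\le\|g''\|_\infty\,\E\int|U'_\be||D_\be T| .
\]
By \eqref{eq:three} and the Cauchy--Schwarz inequality,
\[
|\E\{Tg(T)-\sigma^2g'(T)\}|\le C\|g'\|_\infty b^2L_1+C\|g''\|_\infty b^3L_0L_1 .
\]
The distance $d_W(X)$ is at most the supremum of $|\E\{Xf(X)-f'(X)\}|$ over $f$ with $\|f'\|_\infty\le1$ and $\|f''\|_\infty\le2$ (Chen et al.\ 2011, Lemma 2.4). Taking $g=f(\cdot/\sigma)$ gives $d_W(T/\sigma)\le Cb^2L_1/\sigma^2+Cb^3L_0L_1/\sigma^3$. The second term absorbs the first because $\sigma\le CbL_0$.
\end{proof}

\subsection{Robust variance estimator}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Write $X\approx X'$ if $\E|X-X'|\le Cb^2L_1$. Since $B_2^2\le2N\Bi^2$, this holds whenever $X-X'\lesssim b^2B_2^2N^{-1/2}$. Split $V=V_1+V_2$, where $V_1$ is the integral over overlapping $(\al,\be)$ and $V_2$ that over disjoint $(\al,\be)$. Then $\sigma^2=\E V_1+\E V_2$, and $V_2\approx\E V_2$ by Lemma \ref{lem:conc}. It remains to prove
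\begin{equation}\label{eq:todo}
\sum_{i\ne k}\Delta_{ik}\Delta_{ki}\approx V_2,\qquad \sum_ia_{ii}^2\approx\E\sum_ia_{ii}^2,\qquad \E\sum_ia_{ii}^2\approx\E V_1+\Xi .
\end{equation}
The proof of Lemma \ref{lem:diff}(i) for disjoint sets applies unchanged if some pairs are replaced by single units $k$, with $W_k=w_k^\T$, $\Omega=1$ and $z_k=z_k(Z_k)$. The second bound in \eqref{eq:frame} then holds with $\sum_k$ in place of the integral, since $\hat\Gamma\le KI_d$. With all units distinct, we obtain
\begin{equation}\label{eq:single}
\int\sum_k(D_kU_\al)^2+\int\sum_{k,l}(D_kD_lU_\al)^2+b^2\sum_{i,j}\{w_i^\T(\theta_{\{i\}}-\theta_{\{i,j\}})\}^2\lesssim b^2B_2^2 .
\end{equation}

\medskip\noindent\textbf{First relation.}
For $\be=\{k,l\}$ disjoint from $\al$, we have $D_\be U_\al=D_kU_\al+D_lU_\al-D_kD_lU_\al$. The square of the last term integrates over $(\al,\be)$ to $O(b^2B_2^2/N)$. Dropping it and using symmetry,
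\[
V_2\approx N^{-2}\sum_{i,j,k,l\ \rm distinct}D_kU_{\{i,j\}}\,D_iU_{\{k,l\}}.
\]
Since $\Delta_{ik}=N^{-1}\sum_{j\notin\{i,k\}}D_kU_{\{i,j\}}$, this differs from $\sum_{i\ne k}\Delta_{ik}\Delta_{ki}$ only by the terms with $j=l$. They total $O(b^2B_2^2/N)$ by \eqref{eq:single}.

\medskip\noindent\textbf{Second relation.}
By \eqref{eq:single}, $\sum_ia_{ii}^2\approx N^{-1}\sum_{i\ne j}b_{Z_i}^2(y_i-w_i^\T\theta_{\{i,j\}})^2$. The right side is the sum of two statistics of the form $\int U_\al^2$, with $\bb_\al$ replaced by $(b_{Z_i},0,0,0)^\T$ and $(0,b_{Z_j},0,0)^\T$. Lemma \ref{lem:conc} applies to both.

\medskip\noindent\textbf{Third relation.}
Let $\av$ denote the average over distinct $(i_1,\dots,i_4)$. For $u,v\le4$, let $\tilde a_{uv}$ be $a_{i_ui_v}$ computed from the fit $\theta_{\{i_1,\dots,i_4\}}$. Lemma \ref{lem:diff}(i), with one nonzero entry in $\bb_\al$, and \eqref{eq:single} give
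\[
\av a_{i_ui_v}^2\lesssim b^2B_2^2/N,\qquad \av(\tilde a_{uv}-a_{i_ui_v})^2\lesssim b^2B_2^2/N^2 .
\]
The same bounds hold for $U_{\{i_1,i_v\}}$ and its difference from $\tilde U_v=\tilde a_{11}+\tilde a_{vv}-\tilde a_{1v}-\tilde a_{v1}$, for $v=2,3$. So $N$ times the average of a product of two such terms changes by $O(b^2B_2^2N^{-1/2})$ when we add tildes.

Permuting the treatments of the four units changes neither the law of $Z$ nor the fit. Hence $\E\av(\tilde a_{uv}\tilde a_{u'v'})$ is invariant under permutations of the column labels. By the symmetry of $\av$ it is also invariant under simultaneous permutations of rows and columns. It therefore equals a number $\pi_{rs}$ that depends only on $r=1(u=u')$ and $s=1(v=v')$. Expand the squares below and discard the terms with repeated indices, which total $O(b^2B_2^2/N)$. This gives
\[
\E\sum_ia_{ii}^2\approx N\pi_{11},\quad \E\sum_i\bar a_{i\cdot}^2\approx N\pi_{10},\quad \E\sum_j\bar a_{\cdot j}^2\approx N\pi_{01},\quad N\E\bar a^2\approx N\pi_{00}.
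\]
Thus $\Xi\approx N(\pi_{10}+\pi_{01}-\pi_{00})$. In the same way, $V_1=\iint_{\al\cap\be\ne\emptyset}U_\al U_\be$ satisfies
\[
\E V_1\approx N\E\av(\tilde U_2\tilde U_3)=N(\pi_{11}-\pi_{10}-\pi_{01}+\pi_{00}).
\]
This proves \eqref{eq:todo}.
\end{proof}

The same expansion gives $\E\av\tilde U_2^2=4(\pi_{11}-\pi_{10}-\pi_{01}+\pi_{00})$. We record the consequence
\begin{equation}\label{eq:sigma}
\sigma^2\approx\tfrac14N\,\E\av U_{\{i_1,i_2\}}^2+\E V_2 .
\end{equation}

\section{Proofs of the results on population conditions}\label{s:pop}

\begin{proof}[Proof of Proposition \ref{prop:pop}]
We first bound a fourth moment. Let $S=\sum_if_i(Z_i)-\E\sum_if_i(Z_i)$ for vectors with $|f_i(q)|\le k_i$, and let $k^2=\sum_ik_i^2$. Both $\int|S-S\circ\de|^2$ and $\max_\de|S-S\circ\de|^2$ are at most $8k^2$. Applying \eqref{eq:poin} to the coordinates of $S$, and then to $|S|^2$, gives $\E|S|^2\le4k^2$ and
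\begin{equation}\label{eq:four}
\E|S|^4\le Ck^4 .
\end{equation}

Let $\zeta$ be $\sum_iw_i\{y_i-(1-\lambda)w_i^\T\theta_*\}$ minus its mean, which is $\lambda\Gamma\theta_*$. Then $\theta_\emptyset-\theta_*=A_\emptyset^{-1}\zeta$. Each term in braces is at most $\epsilon_i$ in absolute value. So $\zeta_0=|\Gamma^{-1/2}\zeta|$ satisfies $\E\zeta_0^4\le C\kappa^2s_2^4$ by \eqref{eq:four}. By \eqref{eq:K} and the Cauchy--Schwarz inequality, $\zeta^\T A_\emptyset^{-1}\zeta\le\min(4Ks_2^2,K\zeta_0^2)$. Consequently,
\begin{equation}\label{eq:B}
B_2\lesssim s_2,\qquad \Bi\le s_\infty+K\kappa^{1/2}\zeta_0 .
\end{equation}

(i) The bounds on $L_0$ and $L_1$ follow from \eqref{eq:B} and the Cauchy--Schwarz inequality. Let $U_\al^*=\bb_\al^\T(y_\al-W_\al\theta_*)$. Apply Lemma \ref{lem:iso} to $X_\al=U_\al-U_\al^*$, with $X_\al^\be=U_\al^\be-U_\al^*$ for disjoint pairs and $X_\al^\be=0$ otherwise. This gives
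\[
\E(\htau-\htau_*)^2\le2\,\E\int X_\al^2+\E\iint_{\al\cap\be=\emptyset}(D_\be U_\al)^2 .
\]
In the coordinates with $A_\emptyset=I_d$ we have $\|W_\al\|_F^2\lesssim\min(1,\kappa)$, so $\int\|M_{\al\be}\|_F^2\,d\be\lesssim\kappa$. The double integral is therefore $\lesssim\kappa b^2B_2^2$. Also, $X_\al=\bb_\al^\T(M_{\al\al}\Omega\rho_\al^\al-W_\al\zeta)$, so $\int X_\al^2\lesssim b^2(\kappa B_2^2+\zeta_0^2)$. Taking expectations proves (i).

(ii) Here $K\le3/e_{\min}$ and $z_i(q)\le\epsilon_i+|w_i(q)^\T\Gamma^{-1}\zeta|$. The symmetric array $h_{ik}=\sum_{q,q'}\{w_i(q)^\T\Gamma^{-1}w_k(q')\}^2$ has row sums at most $e_{\min}^{-3}$. By \eqref{eq:four},
\[
\E|w_i(q)^\T\Gamma^{-1}\zeta|^4\le C\Big(\sum_kh_{ik}\epsilon_k^2\Big)^2\le C\sum_kh_{ik}\epsilon_k^4 .
\]
Summing over $i$ and $q$ gives $\E\Bi^4\le Cs_\infty^2s_2^2$. Now use $B_2\le Cs_2$.

(iii) We have $\htau_{\rm r}-\htau_*=-v^\T A_\emptyset^{-1}\zeta$, where $v$ is $\sum_ib_{Z_i}w_i$ minus its mean. Hence $|\htau_{\rm r}-\htau_*|\le K|\Gamma^{-1/2}v|\zeta_0$. By \eqref{eq:poin}, $\E|\Gamma^{-1/2}v|^2\le2b^2\,\E\tr\{\Gamma^{-1}(\Gamma+\hat\Gamma)\}=4b^2d$. The Cauchy--Schwarz inequality proves (iii).

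(iv) We use the following form of Corollary 10.3 of Mackey et al.\ (2014). Let $G_{ij}$ be symmetric $d\times d$ matrices that sum to zero, with $\|G_{ij}\|\le\kappa$ and $N^{-1}\|\sum_{i,j}G_{ij}^2\|\le\kappa$. Then $\pr(\|\sum_iG_{i\pi(i)}\|\ge1/2)\le2d\exp\{-1/(C\kappa)\}$ for a uniform permutation $\pi$. Fix one assignment $(q_1,\dots,q_N)$ and take $G_{ij}=\Gamma^{-1/2}w_i(q_j)w_i(q_j)^\T\Gamma^{-1/2}-I_d/N$. The hypotheses hold since $\kappa\ge1/N$. Outside the exceptional event, $\Gamma/2\le\hat\Gamma\le3\Gamma/2$. Then $A_I\ge(1/2-6\kappa)\Gamma\ge\Gamma/4$ and $K\le4(5/2+\kappa)\le11$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $N=8J+2$, $N_1=N_2$ and $c=(-1,1)^\T$, so that $b=2/N$. Impose $\mu_1=\mu_2=0$ and $\gamma_2=2\gamma_1$, so that $d=J$ and $w_i(q)=qx_i$. Divide the first $8J$ units into $J$ groups of eight. In group $g$, let $x_i$ be $o_i$ times the $g$th coordinate vector, with $o_i=1$ for four units and $o_i=-1$ for the others, and let $Y_i(1)=-2o_i$ and $Y_i(2)=o_i$. The last two units have zero outcomes, $x_{N-1}=0$ and $x_N=aJ^{-1/2}(1,\dots,1)^\T$, where $a\ge1$ is a constant. Then $\theta_*=0$, $s_\infty=2$ and $s_2^2\asymp N$. Also $A_I\ge2I_d$ for $|I|\le6$, so $K\le Ca^2$. Write $T=T_1+T_2$, where $T_1$ is the integral over the pairs that contain unit $N$.

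Without unit $N$, the coefficient of a full group with $n$ units in arm 2 is $h(n)=(4n-16)/(3n+8)$. This function is strictly concave, so its mean $\bar h$ under the binomial$(8,1/2)$ law is less than $h(4)=0$. By \eqref{eq:poin}, the average $\hat h$ of $h$ over the groups tends to $\bar h$ in $L^2$. Deleting one more unit changes one coefficient by a bounded amount. So $U_{\{N,j\}}$ is zero if $Z_j=Z_N$, and otherwise equals $\pm6aJ^{1/2}\hat h/N+O(a/N)$, with the sign determined by $Z_N$. Hence $N^{1/2}T_1=\pm3a\bar h/\sqrt8+o(1)$ in $L^2$, and the two signs are equally likely.

To bound $T_2$, consider a fit that omits at most four units, none of them unit $N$. Let $\theta_g^0\in[-2,2]$ and $G_g\in[4,32]$ be the coefficient and Gram entry of group $g$ when unit $N$ is omitted too. By the Sherman--Morrison formula, the coefficient with unit $N$ is
\[
\theta_g^0-\psi/G_g,\qquad \psi=\frac{J^{-1}\sum_g\theta_g^0}{(aZ_N)^{-2}+J^{-1}\sum_gG_g^{-1}} .
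\]
Uniformly in $a$, $\psi$ is bounded and changes by $O(1/J)$ when a pair not containing $N$ is deleted. For $\al\not\ni N$ we therefore have $|D_\be U_\al|\le Cb$. Moreover $|D_\be U_\al|\le Cb/J$ unless $\be$ contains $N$, meets $\al$, or meets a group that meets $\al$. These exceptional $\be$ have bounded mass. Lemma \ref{lem:iso} gives $N\E T_2^2\le C$, with $C$ free of $a$.

Thus, for large $N$, $T/\sigma$ is within $C/a$ in $L^2$ of a variable that is uniform on $\{-1,1\}$. A large fixed $a$ proves the claim.
\end{proof}

\section{Proof of the results on Gaussian covariates}\label{s:gauss}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Here $\theta$ consists of the intercepts and slopes, and constants may depend on the quantities in Condition \ref{cond:g}. Write $X=O_*(r_N)$ if $X/r_N$ is bounded in every $L^k$ over populations for large $N$, uniformly in the assignment. Let $\mathbf X$ be the $N\times J$ covariate matrix, so that $\|\mathbf X\|^2=O_*(N)$.

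\medskip\noindent\textbf{Part (i).}
After deleting $I$, let $n_q$, $\hat x_q$ and $S_q$ be the size, covariate mean and centered scatter matrix of arm $q$. Then
\[
\theta^\T A_I\theta=\sum_qn_q(\mu_q+\hat x_q^\T\gamma_q)^2+\sum_q\gamma_q^\T S_q\gamma_q .
\]
Let $S$ range over the $S_q$ in the fully interacted case, and let $S=\sum_qS_q$ in the additive case. Then $\|A_I^{-1}\|\le C(1+\|\mathbf X\|^2/N)(N^{-1}+\max\|S^{-1}\|)$. Each $S$ is Wishart with $\nu$ degrees of freedom, where $\nu-J\asymp N$. For $\nu\ge J+4$ and $r\ge1$, Proposition 10.4 of Halko et al.\ (2011) states that
\[
\pr\{\|S^{-1}\|^{1/2}\ge r\,{\rm e}\,\nu^{1/2}/(\nu-J+1)\}\le r^{-(\nu-J+1)}.
\]
A union bound over $|I|\le6$ gives $\max_I\|A_I^{-1}\|=O_*(1/N)$, and hence $K=O_*(1)$.

Next, $|\theta_I|^2\le\|A_I^{-1}\|\sum_ky_k^2=O_*(1)$. Since $x_i$ is independent of $\theta_{\{i\}}$, every $y_i(q)-w_i(q)^\T\theta_{\{i\}}$ is $O_*(1)$. By \eqref{eq:del}, $\Bi$ is at most $1+K$ times the largest of their absolute values. So $\Bi=O_*(N^\varepsilon)$ for every $\varepsilon>0$. As $B_2^2\le2N\Bi^2$, both $\E_{\rm pop}L_0^2$ and $\E_{\rm pop}L_1^2$ are $O(N^{1+\varepsilon})$ for every $\varepsilon>0$.

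It remains to bound $\sigma$ from below. Write $\htau=\sum_i\ell_iY_i$, where $\ell_i$ depends only on $\mathbf X$ and $Z$. Unbiasedness for all potential outcomes means $\E\{\ell_i1(Z_i=q)\}=c_q/N$, so $\sum_i\E\ell_i^2\ge\sum_qc_q^2/N_q$ by the Cauchy--Schwarz inequality. Because $c$ is a contrast, $\tau$ does not involve the $\eta_i$. Given $\mathbf X$, $\sigma^2$ is thus a nonnegative quadratic polynomial in the $\eta_i$ with mean at least $\sigma_0^2\sum_qc_q^2/N_q$. Such a polynomial falls below $r$ times its mean with probability at most $Cr^{1/2}$ (Carbery and Wright 2001). Hence $\sigma^{-2}=O_{\textsc p}(N)$, which proves (i).

\medskip\noindent\textbf{Part (ii).}
The error in \eqref{eq:sigma} has population mean $o(1/N)$. By invariance we may take $\xi_{0q}=0$. Fix the assignment.

We first show that $\E_{\rm pop}V_2=o(1/N)$. For disjoint $\al,\be$, let $v_\al=W_\al^\T\bb_\al$ and $\varphi_\al=\theta_\be-\theta_{\al\be}$, and define $v_\be$ and $\varphi_\be$ symmetrically. Then $D_\be U_\al D_\al U_\be=(v_\al^\T\varphi_\be)(v_\be^\T\varphi_\al)$. The vector $v_\al$ is linear in the covariates of $\al$, has covariance at most $Cb^2I_d$, and is independent of $\varphi_\be$. With $G=A_{\al\be}^{-1}$,
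\[
\varphi_\al=GW^\T(I_2+WGW^\T)^{-1}(y-W\theta_{\al\be}),
\]
where $y$ and $W$ hold the two observed outcomes and regressors of $\al$. Split $W=W_0+W_1$ into its intercept and slope columns. Reverse the signs of $(x_i,\eta_i)$ for both units of $\al$. This preserves the law of the population, negates $v_\al$, and fixes $v_\be$ and $\varphi_\be$. It turns $\varphi_\al$ into the vector $\varphi'_\al$ obtained by replacing $W_0$ with $-W_0$. Hence
\[
\E_{\rm pop}(D_\be U_\al D_\al U_\be)=\tfrac12\E_{\rm pop}\{v_\al^\T\varphi_\be\cdot v_\be^\T(\varphi_\al-\varphi'_\al)\}.
\]
We have $\|G\|=O_*(1/N)$, $\|W_0\|\le2$, $\|W_1\|=O_*(N^{1/2})$ and $y-W_1\theta_{\al\be}=O_*(1)$. The fitted slopes are independent of the arm means of $(x_i,\eta_i)$, so the fitted intercepts $W_0\theta_{\al\be}$ are $O_*(N^{-1/2})$. Therefore $\varphi_\al$ and $\varphi_\be$ are $O_*(N^{-1/2})$, and $\varphi_\al-\varphi'_\al=O_*(1/N)$. By independence and the Cauchy--Schwarz inequality, the last display is $O(b^2N^{-3/2})$. So $\E_{\rm pop}V_2=O(N^{-3/2})$.

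For the other term in \eqref{eq:sigma}, let $r_q=\xi_q-\gamma_q(\theta_\al)$. If the units of $\al$ are in arms $q$ and $q'$, then
\[
\E_{\rm pop}U_\al^2=2\sigma_0^2(b_q-b_{q'})^2+2\,\E_{\rm pop}|b_qr_q-b_{q'}r_{q'}|^2 .
\]
We show below that $\E_{\rm pop}r_q^\T r_{q'}=\Theta_{qq'}+o(1)$ for a matrix $\Theta$ free of $\al$. Averaging over $\al$ then gives
\begin{equation}\label{eq:Theta}
N\E_{\rm pop}\sigma^2=\sum_qc_q^2(\sigma_0^2+\Theta_{qq})/e_q-c^\T\Theta c+o(1).
\end{equation}
Recall that $\E_{\rm pop}\tr S^{-1}=J/(\nu-J-1)$. In the fully interacted case the $r_q$ are independent with mean zero, so $\Theta$ is diagonal with $\Theta_{qq}=\sigma_0^2\phi/(e_q-\phi)$. This gives $v_{\textsc l}$.

In the additive case, write $S=\sum_{k=1}^\nu g_kg_k^\T$ with independent $g_k\sim\mathcal N(0,I_J)$, where $g_k$ comes from arm $q(k)$. Let $R_k=S^{-1}g_kg_k^\T$. The common slope is $\sum_kR_k\xi_{q(k)}$ plus noise that has mean zero and covariance $\sigma_0^2S^{-1}$ given $\mathbf X$. The $R_k$ are exchangeable and sum to $I_J$. So the slope has mean $\nu^{-1}\sum_k\xi_{q(k)}=\sum_qe_q\xi_q+o(1)$. By rotation invariance, $\E_{\rm pop}R_k^\T R_l$ equals $k_0I_J$ if $k=l$ and $k_1I_J$ otherwise, where $\nu k_0+\nu(\nu-1)k_1=1$. Since $\max_k\big||g_k|^2/J-1\big|\to0$ in $L^2$,
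\[
\nu k_0=J^{-1}\E_{\rm pop}\sum_k|g_k|^2|S^{-1}g_k|^2=\E_{\rm pop}\tr S^{-1}+o(1)\to\phi/(1-\phi),
\]
and $\nu k_1\to0$. The total variance of $\sum_kR_k\xi_{q(k)}$ is $\nu(k_0-k_1)\{H+o(1)\}$. Thus $\Theta_{qq'}=\tilde\xi_q^\T\tilde\xi_{q'}+(\sigma_0^2+H)\phi/(1-\phi)$, and \eqref{eq:Theta} gives $v_{\textsc f}$.

\medskip\noindent\textbf{Part (iii).}
Given $\mathbf X$ and $Z$, the observed outcomes follow a Gaussian linear model, and $\tau=\sum_qc_q(\xi_{0q}+\bar x^\T\xi_q)$ is linear in its coefficients. Under centered Gaussian priors whose variance tends to infinity, the posterior variance of $\tau$ increases to the conditional variance of its least squares estimator. By monotone convergence, the mean of that variance bounds the maximal risk from below. The arm means are independent of the $S_q$. So for free and for equal slopes, respectively, this mean is
\[
\sigma_0^2\sum_qc_q^2\Big\{\frac1{N_q}+\Big(\frac1{N_q}-\frac1N\Big)\frac{J}{N_q-J-2}\Big\},\qquad
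\sigma_0^2\Big(1+\frac{J}{N-Q-J-1}\Big)\sum_q\frac{c_q^2}{N_q}.
\]
Multiplied by $N$, these tend to $v_{\textsc l}$ and to $v_{\textsc f}$ at $H=0$.
\end{proof}

\end{document}
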